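\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\operatorname{div}}

\title{Serrin's problem in nonconvex cones and the star-shapedness conjecture of Pacella and Tralli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Pacella and Tralli conjectured that, in any smooth cone, a star-shaped solution of Serrin's problem is spherical. We show that the answer depends on the regularity of the domain where it meets the cone. For domains of class $C^{1,\alpha}$ the conjecture fails in every dimension $n\ge3$. The counterexamples are close to half-balls, and the cones satisfy the spectral condition $\lambda_1>n-1$ and are mean convex if $n\geq4$. For domains of class $C^\infty$ the conjecture holds in every cone of $\R^3$ and, in all dimensions, in every cone with an elliptic point.

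\section{Introduction}

Serrin \cite{Se} proved that balls are the only bounded domains whose torsion function has constant normal derivative. Pacella and Tralli \cite{PT} obtained the relative version of this theorem in a smooth convex cone, with a Neumann condition on the cone: the free part of the boundary is spherical. See \cite{CR} for other operators.

\medskip

Two substitutes for the convexity of the cone have been proposed. The first is the star-shapedness of the domain with respect to the vertex, whose sufficiency is conjectured in the introduction of \cite{PT}. The second involves the first positive Neumann eigenvalue $\lambda_1(D)$ of the cross section $D$ of the cone. Iacopetti, Pacella and Weth \cite{IPW} showed that spherical sectors lose their stability when $\lambda_1(D)<n-1$. If moreover $D$ has less area than a hemisphere, they obtained nonradial solutions by minimization. To our knowledge these are not known to be star-shaped. The same threshold appears in \cite{CPP}, and in the work of Afonso \cite{Af} on the first eigenvalue, where it is suggested that $\lambda_1(D)$ rather than convexity is the right parameter. Bifurcating solutions in cylinders are built in \cite{PRS}.

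\medskip

This paper shows that the two substitutes fail, even when imposed together, and that smoothness up to the cone is by itself a rigidity condition.

\medskip

Let $n\ge3$ and $d=n-1$. Let $D\subset S^{n-1}$ be a connected open set with nonempty $C^\infty$ boundary, and let $\Sigma=\{r\theta: r>0,\ \theta\in D\}$. We call $\partial\Sigma\setminus\{0\}$ the \emph{wall}, and denote by $N$ its outward normal and by $\II$ its second fundamental form. A point $x$ of the wall is \emph{elliptic} if the second fundamental form of $\partial D\subset S^{n-1}$ is definite, of either sign, at $x/|x|$.

\begin{Definition}
Let $\Om\subset\Sigma$ be a bounded connected open set, $\Gamma=\partial\Om\cap\Sigma$ and $S=\partial\Om\cap\partial\Sigma$. We say that $\Om$ is a sector-like domain of class $C^{1,\alpha}$ (or $C^\infty$) if $\overline\Gamma$ is a compact hypersurface of that class, whose boundary $\partial\Gamma=\overline\Gamma\cap\partial\Sigma$ is nonempty and contained in the wall, and if $\Om$ and $S$ lie locally on one side of $\Gamma$ and of $\partial\Gamma$ respectively. We call $\partial\Gamma$ the edge.
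\end{Definition}

Given $f\in C^\infty(\R)$ and $c>0$, we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
-\Delta u&=&f(u),\quad u>0&\text{in }\Om,\\[1mm]
u&=&0,\quad |\nabla u|=c&\text{on }\Gamma,\\[1mm]
\partial_Nu&=&0&\text{on }S,
\end{array}\right.
\end{equation}
for $u\in H^1(\Om)\cap L^\infty(\Om)\cap C^1(\Om\cup\Gamma)$, the last condition being understood weakly. Serrin's problem is the case $f=1$. For $f(u)=\lambda u$, \eqref{P} is the Euler--Lagrange equation of extremal domains for the first mixed eigenvalue \cite{LS}. The existence result requires the following hypothesis.

\begin{itemize}
\item[(H)] There is a smooth radial solution $U$ of $-\Delta U=f(U)$ in the closed unit ball, with $U(1)=0$, $U'<0$ in $(0,1]$ and $U'(1)=-c$. Setting $\beta=U''(1)/c$, no nonzero smooth radial solution of $\Delta\zeta+f'(U)\zeta=0$ satisfies $\zeta'(1)+\beta\zeta(1)=0$.
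\end{itemize}
It holds for $f=1$, where $\zeta=1$ and $\beta=-1$. It also holds for $f(u)=\lambda u$ with $\lambda$ the first Dirichlet eigenvalue of the unit ball, where $\zeta=U$.

\medskip

We write $x=(x',x_n)$. A function $\psi\in C^\infty(S^{d-1})$ is extended to $\R^d$ as a homogeneous function of degree one. We set $\Sigma_\eps=\{x_n>\eps\psi(x')\}$ and $D_\eps=\Sigma_\eps\cap S^{n-1}$.

\begin{Theorem}\label{main1}
Let $n\geq3$ and $\frac12<\alpha<1$, and assume {\rm(H)}. There is $\psi\in C^\infty(S^{d-1})$ such that, for all small $\eps>0$, problem \eqref{P} has a solution $u_\eps$ in a sector-like domain $\Om_\eps\subset\Sigma_\eps$ of class $C^{1,\alpha}$, and:
\begin{itemize}
\item[(i)] $\overline{\Gamma_\eps}$ is a radial graph over $\overline{D_\eps}$ and is not contained in a sphere. It is smooth away from the edge and meets the wall orthogonally.
\item[(ii)] $u_\eps\in W^{1,\infty}(\Om_\eps)\cap W^{2,2}(\Om_\eps)$.
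\item[(iii)] $\lambda_1(D_\eps)>n-1$.
\item[(iv)] If $n\ge4$, the wall has positive mean curvature.
\end{itemize}
\end{Theorem}

Property (ii) is the regularity required of $u$ in \cite{PT}. There, however, $\Gamma$ is also taken smooth up to the edge. The next result, in which (H) is not assumed, shows that this changes the answer.

\begin{Theorem}\label{main2}
Let $\Om$ be a sector-like domain of class $C^\infty$ in which \eqref{P} has a solution $u$. If the edge contains an elliptic point, then $\Om=\Sigma\cap B_R(0)$ for some $R>0$, and $u$ is radial.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\Om$ be a sector-like domain of class $C^\infty$ in which \eqref{P} has a solution.
\begin{itemize}
\item[(a)] If $\Om$ is star-shaped with respect to the vertex and the wall has an elliptic point, then $\Om=\Sigma\cap B_R(0)$. Such a point exists whenever a component of $\partial D$ lies in an open hemisphere.
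\item[(b)] If $n=3$ and $f=1$, then $\Gamma$ is contained in a sphere, with no assumption of convexity or star-shapedness.
\end{itemize}
\end{Corollary}

We do not decide the conjecture for $C^\infty$ domains when $n\geq4$ and the wall has no elliptic point, nor for classes strictly between $C^{1,\alpha}$ and $C^\infty$.

\medskip

Both proofs start from ideas of Lamboley and Sicbaldi \cite{LS}. They observed, by comparing edge asymptotics with the overdetermined condition, that the contact angle must be $\pi/2$. In Section \ref{sec2} we carry this comparison to all orders. It produces an infinite sequence of compatibility conditions, which near an elliptic point force $\Gamma$ to have infinite order contact with a sphere. Unique continuation then gives Theorem \ref{main2}.

Theorem \ref{main1} uses the Lyapunov--Schmidt reduction around half-balls of \cite{LS}, itself based on \cite{PS}. As there, the linear theory is reduced to the ball by reflection. Small half-balls are of no use here: the mean curvature of a cone is homogeneous of degree $-1$, and a small half-ball far from the vertex is not star-shaped. We take instead half-balls that contain the vertex, and perturb the cone, in the spirit of \cite{AM}. The problem is set up in Section \ref{sec3}. In Section \ref{sec4} we show that the center is located at a critical point of a weighted average of the mean curvature, and we choose the cone so that this average has a critical point near the vertex and distinct from it.

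\section{Behaviour of solutions at the edge}\label{sec2}

In this section $\Om$ is of class $C^\infty$, $u$ solves \eqref{P}, and $\nu$ is the outward normal of $\Gamma$. A function is \emph{flat} on a set if it vanishes there to infinite order.

\subsection{Regularity and contact angle}

\begin{Proposition}\label{smooth}
The function $u$ is $C^\infty$ in $\overline\Om\setminus\{0\}$. At every point of the edge,
\begin{equation}\label{null}
\nu\cdot N=0\qquad\text{and}\qquad \II(\nu,\nu)=0 .
\end{equation}
\end{Proposition}

\begin{proof}
Only a neighborhood of the edge is in question. Extend $\overline\Gamma$ to a slightly larger smooth hypersurface. The equation and the Cauchy data determine a formal Taylor series in the normal direction. By Borel's lemma there is a smooth $\tilde u$ such that, on this hypersurface, $\tilde u=0$, $\nabla\tilde u=-c\nu$, and $\Delta\tilde u+f(\tilde u)$ is flat.

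Set $w=u-\tilde u$ in $\Om$ and $w=0$ in $\Sigma\setminus\Om$. The Cauchy data of $w$ vanish on $\Gamma$, and the edge has zero $H^1$ capacity. Hence, near the edge, $w$ is a weak solution of
\[
\Delta w=\kappa w+\eta\ \text{ in }\Sigma,\qquad \partial_Nw=g\,\mathbf 1_S\ \text{ on }\partial\Sigma .
\]
Here $\kappa$ is bounded, $g=-\partial_N\tilde u$ is smooth, and $\eta$ is bounded by a multiple of every power of the distance $\delta$ to the edge. Let $k\in\{0,1,\dots,\infty\}$ be the largest order such that $g=O(\delta^k)$, and let $m(r)=\sup_{\delta<r}|w|$ for $r\le r_0$.

\medskip

{\bf Step 1: $m(r)=o(r^\gamma)$ for every positive integer $\gamma\le k+1$.} Otherwise there are $r_j\to0$ and $C>0$ with
\[
m(r_j)\ge r_j^\gamma/C,\qquad m(Rr_j)\le CR^\gamma m(r_j)\quad\text{for }1\le R\le r_0/r_j .
\]
Indeed, if $r^{-\gamma}m(r)$ is bounded we take a sequence realizing its upper limit, and if not we almost maximize it over $[1/j,r_0]$. Choose $q_j$ on the edge with $\sup_{B_{r_j}(q_j)}|w|\ge m(r_j)/2$, and let $w_j=w(q_j+r_j\,\cdot)/m(r_j)$.

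The functions $w_j$ and their Neumann data are locally bounded, and $\Delta w_j\to0$. We straighten the wall and use the H\"older and energy estimates for the Neumann problem. A subsequence converges, locally uniformly and weakly in $H^1_{loc}$, to a nonzero harmonic function in a half-space. On the part of the wall outside $S$, both $w_j$ and its Neumann datum vanish. So the limit has zero Cauchy data on half of the boundary, which is impossible.

\medskip

{\bf Step 2: $k=\infty$.} If not, take a point $q$ of the edge at which $g$ has order exactly $k$. By Step 1, $r^{-k-1}w(q+r\,\cdot)$ tends to $0$ locally uniformly, and hence weakly in $H^1_{loc}$. Its Neumann data converge to a nonzero polynomial restricted to half of the boundary. This contradicts the weak formulation.

\medskip

{\bf Step 3: conclusion.} Since $g=c\,\nu\cdot N$ on the edge, the contact angle is $\pi/2$. We also know that $w=O(\delta^\gamma)$ for all $\gamma$. Schauder estimates on balls of radius a small multiple of $\delta$, each meeting at most one of $\Gamma$ and $S$, give the same bound for all derivatives of $w$ in $\Om$. Thus $u$ is smooth up to the edge.

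Differentiating $\nabla u\cdot N=0$ along $\nu$, which is tangent to the wall, gives $D^2u(\nu,N)=c\,\II(\nu,\nu)$. Differentiating $|\nabla u|^2=c^2$ along $N$, which is tangent to $\Gamma$, gives $D^2u(\nu,N)=0$.
\end{proof}

\begin{Remark}\label{remC2}{\rm
The last computation needs only $u\in C^2$ up to the edge, and it is valid in any container. So $u$ cannot be $C^2$ at a point of the edge where $\II(\nu,\nu)\neq0$. For this reason Section \ref{sec3} uses $C^{1,\alpha}$ spaces in place of the $C^{2,\alpha}$ spaces of \cite{LS}.}
\end{Remark}

\subsection{Infinite order contact with a sphere}

Let $q$ be an elliptic point of the edge. Near $q$, the only null direction of $\II$ is the radial one. By \eqref{null}, $\nu$ is radial along the edge near $q$, so $|x|$ is constant there. After a dilation, which changes only $f$ and $c$, this constant is $1$.

We use $r=|x|$ and Fermi coordinates $(t,z)$ on $\overline D$, where $t$ is the distance to $\partial D$ and $z\in\partial D$. Near $q$ the edge is $\{r=1,\ t=0\}$, and $\Gamma$ is a graph $r=1+h(t,z)$ with $h=O(t^2)$. The Laplacian of $D$ is
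\begin{equation}\label{fermi}
\Delta_D=\partial_t^2+\big(H(z)+O(t)\big)\partial_t+\text{(derivatives in $z$)} .
\end{equation}
Up to sign, $H$ is the trace of the second fundamental form of $\partial D$, so $H\ne0$. Let $\sigma=\pm c$ be the value of $\partial_ru$ on the edge. In the rest of this section, $U(r)$ denotes the radial solution with $U(1)=0$ and $U'(1)=\sigma$.

\begin{Proposition}\label{flat}
The function $w=u-U$ is flat along the edge near $q$.
\end{Proposition}

\begin{proof}
We compute with Taylor series in $(r-1,t)$ whose coefficients are smooth functions of $z$. Suppose that $w$ has finite order $k$. Then $k\ge2$, and
\begin{equation}\label{eqw}
w_{rr}+\frac dr\,w_r+\frac1{r^2}\Delta_Dw+f'(U)w=O(w^2),\qquad w_t|_{t=0}=0 .
\end{equation}
Let $\varphi_0=w|_{r=1}=p\,t^k+p_1t^{k+1}+\cdots$ and $\varphi_1=w_r|_{r=1}$.

\medskip

{\bf Step 1: the conditions on $\Gamma$.} The condition $u=0$ gives $\sigma h+\varphi_0+\varphi_1h=O(h^2)$, so $h=O(t^k)$. Let $X$ be the value of $u_r-\sigma$ on $\Gamma$. Then
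\[
X=\varphi_1+\big(U''(1)+w_{rr}|_{r=1}\big)h+O(t^{2k}),\qquad 2\sigma X+X^2+r^{-2}|\nabla_Dw|^2=0\ \text{ on }\Gamma .
\]
The second relation gives $X=O(t^{2k-2})$, and the first then gives $\varphi_1=O(t^k)$. Consequently $h=-\varphi_0/\sigma+O(t^{2k})$ and, by \eqref{eqw}, $w_{rr}|_{r=1}=-\Delta_D\varphi_0+O(t^k)$. Since $k\geq2$, we have $X^2=O(t^{2k})$ and $r^{-2}|\nabla_Dw|^2=(\partial_t\varphi_0)^2+O(t^{2k})$ on $\Gamma$. Therefore
\begin{equation}\label{quad}
\sigma\varphi_1=U''(1)\varphi_0-G+O(t^{2k}),\qquad G:=\varphi_0\,\Delta_D\varphi_0+\tfrac12(\partial_t\varphi_0)^2 .
\end{equation}
The part of $w$ of degree $k$ is a harmonic polynomial in $(r-1,t)$ with Cauchy data $p\,t^k$ and $0$ on $r=1$. Hence $p\not\equiv0$.

\medskip

{\bf Step 2: the condition on the wall.} Differentiating \eqref{eqw} in $r$ gives
\[
\partial_r^jw|_{r=1}=P_j(\Delta_D)\varphi_0+Q_j(\Delta_D)\varphi_1+O(t^{2k+2-j}).
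\]
Here $P_j$ and $Q_j$ are polynomials with constant coefficients. Both $P_{2i}$ and $Q_{2i+1}$ have leading term $(-\Delta_D)^i$, while $\deg Q_{2i}<i$ and $\deg P_{2i+1}\le i$. The $t$-derivative of the left side vanishes at $t=0$, and so does that of the remainder when $j\le 2k$. By induction on $j$,
\begin{equation}\label{adm}
\partial_t\Delta_D^i\varphi_0=\partial_t\Delta_D^i\varphi_1=0\quad\text{at }t=0,\qquad 0\le i\le k-1 .
\end{equation}
Together with \eqref{quad}, this gives
\begin{equation}\label{admG}
\partial_t\Delta_D^{k-1}G=0\quad\text{at }t=0 .
\end{equation}

{\bf Step 3: contradiction.} By \eqref{adm} and Lemma \ref{tec1}, $k$ is even and $p_1=-\frac{k}{2(k+1)}Hp$. Hence
\begin{align*}
\Delta_D\varphi_0&=k(k-1)p\,t^{k-2}+\big(k-\tfrac{k^2}2\big)Hp\,t^{k-1}+O(t^k),\\
\partial_t\varphi_0&=kp\,t^{k-1}-\tfrac k2Hp\,t^k+O(t^{k+1}),\\
G&=\frac{k(3k-2)}2\,p^2t^{2k-2}-\frac{k(k-1)(3k+2)}{2(k+1)}\,Hp^2t^{2k-1}+O(t^{2k}).
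\end{align*}
Lemma \ref{tec1} with $m=2k-2$ now yields
\begin{align*}
\frac{\partial_t\Delta_D^{k-1}G|_{t=0}}{(2k-2)!}&=\frac{k(k-1)}{2(k+1)}\Big[(3k-2)(k+1)-(2k-1)(3k+2)\Big]Hp^2\\
&=-\frac{3k^3(k-1)}{2(k+1)}\,Hp^2 .
\end{align*}
This is not identically zero, contrary to \eqref{admG}.
\end{proof}

\subsection{Unique continuation and proof of Theorem \ref{main2}}

We use the strong unique continuation theorem \cite{AKS}, \cite[Theorem 17.2.6]{Ho}. It states that if $(A^{ij})$ is real, Lipschitz and positive definite in a ball, then a function $V\in H^2$ that satisfies $|A^{ij}\partial_{ij}V|\le C(|\nabla V|+|V|)$ and vanishes to infinite order at a point is zero.

\begin{Proposition}\label{ucp}
We have $u=U$ in $\Om$ near $q$.
\end{Proposition}

\begin{proof}
Let $F$ be the primitive of $f$ with $F(0)=0$, and set
\begin{equation}\label{e}
e(u)=\tfrac12|\nabla u|^2-F(u)+\tfrac12c^2 .
\end{equation}
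Since $u_r\neq0$ at $q$, we can use the hodograph transform of \cite{KN} in the radial direction. Define $R(s,\theta)$ by $u(R(s,\theta)\theta)=s$, for small $s\ge0$ and $\theta=(t,z)$. Define $R_0(s)$ from $U$ in the same way. In these variables $\int e(u)$ becomes $\int L(s,R,\nabla R)\,ds\,d\theta$, with
\[
L(s,R,P)=R^{d}\left[\frac{1+R^{-2}|P_\theta|^2}{2|P_s|}+\Big(\frac{c^2}2-F(s)\Big)|P_s|\right].
\]
The Hessian $L_{PP}$ is positive definite. Both $R$ and $R_0$ solve the Euler--Lagrange equation of $L$. The natural boundary conditions on $s=0$ and on $t=0$ are $|\nabla u|=c$ and $\partial_Nu=0$, so they hold as well.

It follows that $V=R-R_0$ satisfies
\[
\dv(A\nabla V+bV)=b\cdot\nabla V+b_0V,
\]
and the normal component of $A\nabla V+bV$ vanishes on both faces. The smooth coefficients $A$, $b$, $b_0$ are the averages of $L_{PP}$, $L_{PR}$, $L_{RR}$ along the segment from $R_0$ to $R$.

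On $t=0$ we have $\partial_tR=0$, so $A^{ts}$, $A^{tz}$ and $b^t$ vanish there. On $s=0$, put $Y(\theta)=A^{s\theta}/A^{ss}$ and $\gamma(\theta)=b^s/A^{ss}$. The condition on this face reads $V_s+Y\cdot\nabla_\theta V+\gamma V=0$. By Proposition \ref{flat}, $V$ is flat on $\{s=t=0\}$. Hence $Y$ is flat at $t=0$, and so is $\gamma$ minus a constant.

Replace $\theta$ by $\theta-sY(\theta)$ and $V$ by $e^{s\gamma}V$. This change of variables preserves both faces, and its differential is the identity on $t=0$. The new function satisfies $|A^{ij}\partial_{ij}V|\le C(|\nabla V|+|V|)$. On $s=0$ we now have $V_s=0$ and $A^{sj}=0$ for $j\neq s$. On $t=0$ we have $V_t=0$ and $A^{tj}=0$ for $j\ne t$.

Even reflection in $s$ and in $t$ therefore gives a $C^{1,1}$ function that satisfies the same inequality in a ball, with Lipschitz coefficients. It is flat at the center, so it vanishes.
\end{proof}

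\noindent{\bf Proof of Theorem \ref{main2}:} The functions $x_i\partial_ju-x_j\partial_iu$ solve $\Delta\phi+f'(u)\phi=0$. They vanish on an open set by Proposition \ref{ucp}, and hence in $\Om$. So $u$ is locally a function of $|x|$. By connectedness and uniqueness for the radial equation, $u=U(|x|)$ for a single solution $U$, positive on the interval $(r_0,r_1)=\{|x|:x\in\Om\}$.

Thus $\Gamma$ does not meet the connected set $\Sigma\cap\{r_0<|x|<r_1\}$, which therefore equals $\Om$. If $r_0>0$, the quantity $\frac12U'^2+F(U)$ takes the value $c^2/2$ at both $r_0$ and $r_1$. This is impossible, because its derivative is $-dU'^2/r$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

(a) We have $0\in\overline\Om\setminus\overline\Gamma$, so $\Om$ contains $\Sigma\cap B_\rho(0)$ for some $\rho>0$. Since $\Om$ is bounded, every ray of the wall meets the edge, and Theorem \ref{main2} applies. If a component of $\partial D$ lies in an open hemisphere, it is elliptic where it touches the smallest spherical cap containing it.

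\medskip

(b) When $n=3$, a point of the wall is elliptic exactly when $\II\ne0$ there. By Theorem \ref{main2} we may assume that $\II=0$ on the edge. Every ray of the wall that meets $S$ meets the edge, so $\II=0$ on $S\setminus\{0\}$. If $0\in\overline\Om$, then $\partial D$ is a great circle and $\Sigma$ is a half-space. In all cases $u\in C^\infty(\overline\Om)$, by Proposition \ref{smooth}.

We conclude by Weinberger's argument \cite{We}, as in \cite{PT}. The function $P=|\nabla u|^2+\frac2nu$ satisfies $\Delta P=2|D^2u+\frac1nI|^2\geq0$. It equals $c^2$ on $\Gamma$, and $\partial_NP=-2\,\II(\nabla u,\nabla u)=0$ on $S$. Hence $P\le c^2$. The tensor
\begin{equation}\label{T}
T=e(u)I-\nabla u\otimes\nabla u
\end{equation}
is divergence free, and the field $Tx$ has zero normal component on $\partial\Om$. So $\int_\Om\operatorname{tr}T=0$. Since $\int|\nabla u|^2=\int u$, this means $\int_\Om P=c^2|\Om|$. Thus $P\equiv c^2$ and $D^2u=-\frac1nI$, so $\Gamma$ lies on a sphere. \hfill$\square$

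\section{Analysis of the problem}\label{sec3}

\subsection{Notations and formulation of the problem}

From now on $U$ is given by (H), and is extended as a solution slightly beyond $r=1$. We fix $\psi$ and a point $p_0\in\R^d\times\{0\}$ with $|p_0|<1$. Let $B=B_1(p_0)$ and $B^+=B\cap\{y_n>0\}$, and put $\theta=(y-p_0)/|y-p_0|$. We also write $U$ for $U(|y-p_0|)$. The word \emph{even} refers to the reflection in $\{y_n=0\}$.

\medskip

\noindent{\bf Flattening the cone.} Map the equator of the upper hemisphere to $\partial D_\eps$ by normalizing the vector $(x',\eps\psi(x'))$. Extend this map to a collar by Fermi coordinates, and glue it to the identity with a cutoff. For small $\eps$ we obtain a diffeomorphism from the closed hemisphere onto $\overline{D_\eps}$. It depends smoothly on $\eps$, is the identity for $\eps=0$, and sends the normal of the boundary to the normal of the boundary.

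Let $\Theta_\eps:\{x_n\geq0\}\to\overline{\Sigma_\eps}$ be its homogeneous extension of degree one, and let $g_\eps$ be the pullback of the Euclidean metric. The coefficients of $g_\eps$ are homogeneous of degree zero and smooth away from the origin. Moreover $(g_\eps)_{in}=0$ on $\{x_n=0\}$ for $i<n$.

\medskip

\noindent{\bf Moving the free boundary.} Let $\chi(|y-p_0|)$ be a cutoff equal to $0$ near the origin and near $p_0$, and to $1$ near $\partial B$. For an even function $h\in C^{1,\alpha}(S^{n-1})$ of small norm, set
\[
X_h(y)=\chi\,h(\theta)\,(y-p_0),\qquad T_h=\mathrm{id}+X_h,\qquad \Om_{\eps,h}=\Theta_\eps(T_h(B^+)).
\]
Let $\hat g=T_h^*g_\eps$, $J=\sqrt{\det\hat g}$ and $A=J\hat g^{-1}$ on $B^+$. Since $h$ is even and $C^1$, the matrix $DT_h$ is block diagonal on $\{y_n=0\}$. So $\hat g_{in}=A^{in}=0$ there for $i<n$. The extensions of $\hat g$, $J$ and $A$ to $B$ by reflection are therefore $C^{0,\alpha}$ away from the origin.

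\subsection{Function spaces}

Let $\mathcal G$ be the space of vector fields on $\overline B\setminus\{0\}$ with finite norm
\[
\sup_y|y|^{1/4}|G(y)|+\sup_{0<|y-\tilde y|\le|y|/2}|y|^{1/4+\alpha}\,\frac{|G(y)-G(\tilde y)|}{|y-\tilde y|^\alpha}.
\]
Let $\mathcal X$ be the space of even functions $v\in C(\overline B)$ with $\nabla v\in\mathcal G$, and $\mathcal X_0$ the subspace of those vanishing on $\partial B$. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian of $B$. We define
\[
\mathcal F(\eps,h,v)=\Big(\Delta^{-1}\big[\dv(A\nabla v)+Jf(v)\big],\ \ \hat g^{-1}(dv,dv)\big|_{\partial B}-c^2\Big).
\]
By Lemma \ref{tec2}, $\mathcal F$ maps a neighborhood of $(0,0,U)$ in $\R\times C^{1,\alpha}_{even}(S^{n-1})\times\mathcal X$ into $\mathcal X_0\times C^{0,\alpha}_{even}(S^{n-1})$.

This map is smooth. Near the origin $T_h$ is the identity, and $g_\eps$ is a smooth family of multipliers of $\mathcal G$. Elsewhere we compose $T_h$ with coefficients that are smooth in the closed half-space, and then reflect.

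Suppose that $v\in\mathcal X_0$ and that the first component of $\mathcal F$ vanishes. Then $u=v\circ(\Theta_\eps\circ T_h)^{-1}$ solves $-\Delta u=f(u)$ in $\Om_{\eps,h}$. It vanishes on $\Gamma$, and it satisfies the Neumann condition because $v$ is even. It is positive if $v$ is close to $U$. The second component of $\mathcal F$ is $|\nabla u|^2-c^2$ on $\Gamma$. It thus remains to solve $\mathcal F=0$ with $v\in\mathcal X_0$.

\section{Solving the problem}\label{sec4}

\subsection{Study of the linearized operator}

Let $K$ be the space of functions $a\cdot\theta$ with $a\in\R^d\times\{0\}$. Let $K^\perp$ be its $L^2$-orthogonal complement in $C^{1,\alpha}_{even}(S^{n-1})$.

\begin{Proposition}\label{lin}
The map
\[
(h,v,a)\longmapsto \partial_{(h,v)}\mathcal F(0,0,U)(h,v)-(0,\,a\cdot\theta)
\]
is an isomorphism from $K^\perp\times\mathcal X_0\times\R^d$ onto $\mathcal X_0\times C^{0,\alpha}_{even}(S^{n-1})$.
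\end{Proposition}

\begin{proof}
Put $w=v-X_h\cdot\nabla U$. Then $w=ch$ on $\partial B$, so $(h,v)\mapsto w$ is an isomorphism from $C^{1,\alpha}_{even}\times\mathcal X_0$ onto $\mathcal X$. Differentiating the identity
\[
\mathcal F(0,sh,U\circ T_{sh})=\big(0,\ U'(1+sh)^2-c^2\big)
\]
at $s=0$, we find
\[
\partial_{(h,v)}\mathcal F(0,0,U)(h,v)=\Big(\Delta^{-1}\big[\Delta w+f'(U)w\big],\ -2c\,(\partial_rw+\beta w)\Big).
\]
This is a compact perturbation of $w\mapsto(\Delta^{-1}\Delta w,\,-2c(\partial_rw+w))$. The latter is an isomorphism: we split $w$ into an element of $\mathcal X_0$ and a harmonic function, and use the Schauder theory of the Robin problem. So the map in the statement is Fredholm of index zero, and we only have to prove that it is injective.

Let $(h,v,a)$ be in its kernel. Then $\Delta w+f'(U)w=0$ in $B$ and $-2c(\partial_rw+\beta w)=a\cdot\theta$ on $\partial B$. The function $a\cdot\nabla U$ solves the same equation with zero Robin datum, and equals $-c\,a\cdot\theta$ on $\partial B$. Green's formula gives $a=0$.

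Now expand $w$ in spherical harmonics. The radial part vanishes by (H). A coefficient $\zeta$ of degree $\ell\ge1$ annihilates the form
\[
Q_\ell(\zeta)=\int_0^1\Big(\zeta'^2+\frac{\ell(\ell+n-2)}{r^2}\zeta^2-f'(U)\zeta^2\Big)r^{n-1}dr+\beta\zeta(1)^2 .
\]
The positive function $-U'$ solves the Robin problem for $\ell=1$. Hence $Q_1\ge0$, with equality only on multiples of $U'$, and $Q_\ell$ is positive definite for $\ell\ge2$. Since $w$ is even, it is a combination of $\partial_1U,\dots,\partial_dU$. Then $h\in K\cap K^\perp$, so $h=0$ and $w=0$.
\end{proof}

\subsection{Solving the problem up to the kernel}

\begin{Proposition}\label{partial}
For small $(\eps,b)\in\R\times\R^d$ there are $h\in b\cdot\theta+K^\perp$, $v\in\mathcal X_0$ and $a\in\R^d$, depending smoothly on $(\eps,b)$, such that
\[
\mathcal F(\eps,h,v)=(0,\,a\cdot\theta).
\]
For $\eps=0$ the corresponding domain is the unit half-ball centered at $p_0+b$, and $u=U(|x-p_0-b|)$.
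\end{Proposition}

\begin{proof}
Existence follows from Proposition \ref{lin} and the implicit function theorem. The ball $B_1(p_0+b)$ corresponds to $h=b\cdot\theta+\sqrt{1-|b|^2+(b\cdot\theta)^2}-1$, which belongs to $b\cdot\theta+K^\perp$. It gives a solution with $\eps=0$ and $a=0$, so the last claim follows from local uniqueness.
\end{proof}

\subsection{Projecting over the kernel: an average of the mean curvature}

Set $E=\frac12U'^2+F(U)-\frac12c^2$ on $[0,1]$, and $E=0$ on $[1,\infty)$. Since $E'=-dU'^2/r$ on $(0,1)$ and $E(1)=0$, we have $E>0$ on $[0,1)$. Define on $\R^d$ the radial function
\[
W(z)=\frac1d\int_{|z|}^\infty sE(s)\,ds .
\]
It is nonnegative, of class $C^{1,1}$, and smooth away from $|z|=1$. In the unit ball of $\R^d$ we have $\Delta W=-E-rE'/d=U'^2-E$. Therefore
\begin{equation}\label{DW}
\Delta W=e(U)\,\mathbf 1_{\{|z|<1\}},
\end{equation}
with $e$ as in \eqref{e}. The mean curvature of the wall is $\eps\Delta\psi$ to first order. We consider its average
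\[
\Phi(p)=\int_{\R^d}\Delta\psi(z)\,W(z-p)\,dz=\int_{\R^d}\psi(z)\,\Delta W(z-p)\,dz .
\]
The function $\Phi$ is smooth for $|p|<1$, because the singular supports of the two factors are then disjoint.

\begin{Proposition}\label{exist}
Let $p_0$ be a nondegenerate critical point of $\Phi$ with $|p_0|<1$. For all small $\eps$ there is $b_\eps$, tending to $0$ with $\eps$, such that $a(\eps,b_\eps)=0$. In particular \eqref{P} has a solution in the corresponding domain $\Om_\eps$.
\end{Proposition}

\begin{proof}
Let $u$ and $\Om$ be given by Proposition \ref{partial}. The tensor $T$ of \eqref{T} is divergence free in $\Om$, continuous in $\overline\Om\setminus\{0\}$, and $O(|x|^{-1/2})$. So its total flux through $\partial\Om$ is zero. On $\Gamma$,
\[
T\nu=\tfrac12(c^2-|\nabla u|^2)\,\nu=-\tfrac12(a\cdot\theta)\,\nu .
\]
On $S$ we have $TN=e(u)N$ and $N\,d\sigma=(\eps\nabla\psi,-1)\,dx'$. Let $\nu'$ denote the first $d$ components of $\nu$, and $S'$ the projection of $S$ on $\R^d$. We obtain
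\begin{equation}\label{flux}
\frac12\int_\Gamma(a\cdot\theta)\,\nu'\,d\sigma=\eps\, I(\eps,b),\qquad I(\eps,b):=\int_{S'}e(u)\,\nabla\psi\,dx' .
\end{equation}
The map $I$ is continuous, by dominated convergence in the variable $y$. By \eqref{DW} and Proposition \ref{partial}, $I(0,b)=\nabla\Phi(p_0+b)$. This has nonzero Brouwer degree on every small ball around $b=0$, so $I(\eps,\cdot)$ has a zero $b_\eps\to0$.

The left side of \eqref{flux} is a matrix applied to $a$, and this matrix is close to a positive multiple of the identity. Hence $a(\eps,b_\eps)=0$.
\end{proof}

\subsection{Choice of the cone}

Write $\Delta\psi=\mu(\omega)/|z|$, where $\omega=z/|z|$ and $\mu=(\Delta_{S^{d-1}}+d-1)\psi$. Every smooth $\mu$ with $\int\mu\,\omega=0$ arises in this way. Define the matrix
\[
M=\int_{S^{d-1}}\mu\,\big(I-(d-1)\,\omega\otimes\omega\big)\,d\omega .
\]

\begin{Lemma}\label{taylor}
There are $a_2,a_3>0$, independent of $\psi$, such that
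\[
\nabla\Phi(0)=0,\qquad D^2\Phi(0)=-a_2M,\qquad \partial_1^3\Phi(0)=a_3\int_{S^{d-1}}\mu\,\omega_1^3 .
\]
\end{Lemma}

\begin{proof}
Let $\mathcal D=r^{-1}\partial_r$, so that $\mathcal DW=-E/d$. Derivatives across $r=1$ are taken in the sense of distributions, which is legitimate because $\Delta\psi$ is smooth there. We have
\[
\partial_iW=z_i\mathcal DW,\qquad \partial_{ij}W=\delta_{ij}\mathcal DW+z_iz_j\mathcal D^2W,\qquad \partial_1^3W=z_1^3\mathcal D^3W+3z_1\mathcal D^2W .
\]
We integrate these against $\Delta\psi\,dz=\mu\,r^{d-2}dr\,d\omega$. The terms linear in $\omega$ disappear, which gives $\nabla\Phi(0)=0$. With $a_2=\frac1d\int_0^1r^{d-2}E\,dr$,
\[
\int_0^\infty r^{d-2}\mathcal DW\,dr=-a_2,\qquad \int_0^\infty r^{d}\,\mathcal D^2W\,dr=(d-1)a_2 ,
\]
and this gives the Hessian. Finally $\partial_1^3\Phi(0)=-\int\Delta\psi\,\partial_1^3W$, and
\[
\int_0^\infty r^{d+1}\mathcal D^3W\,dr=-d\int_0^\infty r^{d-1}\mathcal D^2W\,dr=\int_0^1r^{d-2}E'\,dr .
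\]
So $a_3=d\int_0^1r^{d-3}U'^2\,dr$.
\end{proof}

\begin{Lemma}\label{choice}
There is $\psi$, depending only on $\omega_1$, with the following properties. The matrix $M$ is positive definite. We have $\mu(e_1)>0$, and $\mu>0$ everywhere if $d\ge3$. The function $\Phi$ has a nondegenerate critical point $p_0$ with $0<|p_0|<\frac12$ and $\Phi(2p_0)>\Phi(0)$.
\end{Lemma}

\begin{proof}
Choose a smooth even function $\mu_0$ of $\omega_1$ such that
\[
(d-1)\int\mu_0\,\omega_1^2=\int\mu_0>0 .
\]
For $d=2$ we take $\mu_0=4\omega_1^2-1$. For $d\ge3$ we can take $\mu_0>0$, since the mean of $\omega_1^2$ with respect to positive even densities takes every value in $(0,1)$.

Let $Y_3=\omega_1^3-\frac3{d+2}\,\omega_1$, a spherical harmonic of degree three. Fix $\tau>0$ so small that $\mu_0+\tau Y_3$ is positive at $e_1$, and everywhere if $d\geq3$. For small $s>0$ set
\[
\mu=\mu_0+\tau Y_3+s ,
\]
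and choose $\psi$ depending only on $\omega_1$ and affinely on $s$.

By symmetry $M$ is diagonal, and its trace is $\int\mu$. We have $M_{11}=s\,|S^{d-1}|/d$, and the other diagonal entries tend to $\frac1{d-1}\int\mu_0$ as $s\to0$. So $M$ is positive definite.

Let $\phi(t)=\Phi(te_1)$. By Lemma \ref{taylor}, uniformly for small $s$,
\[
\phi'(t)=-A_st+\tfrac12B_0t^2+O(t^3),\qquad A_s=a_2M_{11},\quad B_0=a_3\tau\int Y_3^2>0 .
\]
Hence $\phi'$ has a zero $t_s=2A_s/B_0+O(s^2)>0$, with
\[
\phi''(t_s)=A_s+O(s^2)>0,\qquad \phi(2t_s)-\phi(0)=\tfrac23A_st_s^2+O(s^4)>0 .
\]
By symmetry, $p_0=t_se_1$ is a critical point of $\Phi$ and $D^2\Phi(p_0)$ is diagonal. Its remaining diagonal entries are close to those of $-a_2M$, and so are negative.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Take $\psi$ and $p_0$ from Lemma \ref{choice}, and $\Om_\eps$ and $u_\eps$ from Proposition \ref{exist}.

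\medskip

(i) The sphere $\partial B$ is a radial graph with respect to the origin, since $|p_0|<1$. This property is stable under $C^1$ perturbations and is preserved by the homogeneous map $\Theta_\eps$. On the edge, $\nabla u_\eps=-c\nu$ and $\partial_Nu_\eps=0$, so the contact is orthogonal. Smoothness of $\Gamma_\eps$ away from the edge follows from the hodograph transform and Schauder estimates \cite{KN}.

Suppose that $\Gamma_\eps$ lies on a sphere with center $m=(m',m_n)$. Then $m\ne0$ for small $\eps$, since $p_0\neq0$. Orthogonality gives $m\cdot N=0$ on the edge, and hence on the whole wall, because every ray of the wall meets the edge. So $\eps\,m'\cdot\nabla\psi\equiv m_n$, and $m'\neq0$. Thus $\psi(\cdot+m')-\psi$ is constant, and $\psi$ is smooth at the origin. Being homogeneous, it is linear, which contradicts $\mu\not\equiv0$.

\medskip

(iii) This follows from Lemma \ref{tec3}, since $M$ is positive definite.

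\medskip

(iv) The mean curvature of the wall is $(\eps\mu+O(\eps^3))/|x'|$.

\medskip

(ii) Let $\delta(x)$ be the distance to $\partial\Om_\eps$. We apply the interior estimates to $u_\eps$ minus its affine approximation at $x$, and use $\nabla v\in\mathcal G$. This gives
\[
|D^2u_\eps(x)|\le C\,|x|^{-1/4-\alpha}\,\delta(x)^{\alpha-1}.
\]
Since $\alpha>\frac12$, the integral of $|D^2u_\eps|^2$ over $\{\rho<|x|<2\rho\}$ is $O(\rho^{n-5/2})$. Hence $u_\eps\in W^{2,2}$.

It remains to bound the gradient near the vertex. Let $\varsigma>0$ solve $\varsigma(\varsigma+n-2)=\lambda_1(D_\eps)$. By (iii), $\varsigma>1$. Let $\phi$ be harmonic in $\Sigma_\eps\cap B_R(0)$ with zero Neumann data on the wall. By separation of variables, the mean of $|\nabla\phi|^2$ on $\Sigma_\eps\cap B_\rho(0)$ is at most $(\rho/R)^{2(\varsigma-1)}$ times its mean on $\Sigma_\eps\cap B_R(0)$.

We compare $u_\eps$ with its harmonic replacement. Since $f(u_\eps)$ is bounded, the mean square error in the gradient is $O(R^2)$. Campanato's iteration then shows that the mean of $|\nabla u_\eps|^2$ on $\Sigma_\eps\cap B_\rho(0)$ stays bounded as $\rho\to0$. Local estimates on dyadic annuli give $\nabla u_\eps\in L^\infty$. \hfill$\square$

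\begin{Remark}{\rm
The function $\psi$ is axially symmetric and $\mu(e_1)>0$, so the ray of the wall above $e_1$ is elliptic. By Corollary \ref{cor}(a), the domains $\Om_\eps$ are not $C^\infty$ up to the edge, and the loss of regularity cannot be avoided in these cones.}
\end{Remark}

\begin{Remark}{\rm
In these cones the spherical sector is not optimal, although $\lambda_1(D_\eps)>n-1$. For $f=1$ and for $f(u)=\lambda u$ respectively, consider the scale invariant quotients
\[
|\Om|^{\frac{n+2}n}\,\frac{\int|\nabla v|^2}{(\int v)^2}\qquad\text{and}\qquad |\Om|^{\frac2n}\,\frac{\int|\nabla v|^2}{\int v^2},
\]
for $v$ vanishing on $\Gamma$. Take $\Om=\Sigma_\eps\cap B_1(p)$ and $v=U(|x-p|)$. Pohozaev's identity gives $c^2|B^+|=\frac{n+2}n\int_{B^+}|\nabla U|^2$ in the first case and $c^2|B^+|=\frac2n\int_{B^+}|\nabla U|^2$ in the second. By \eqref{DW}, the logarithm of either quotient is therefore
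\[
\text{const}-\frac{2\eps\,\Phi(p)}{\int_{B^+}|\nabla U|^2}+o(\eps).
\]
For $p=0$ the function $v$ is optimal in $\Om$. The choice $p=2p_0$ gives a strictly smaller value.}
\end{Remark}

\section{Appendix}

\subsection{Technical lemmas}

\begin{Lemma}\label{tec1}
Let $\Delta_D$ be as in \eqref{fermi}, and let $\varphi=p(z)t^m+p_1(z)t^{m+1}+O(t^{m+2})$. At $t=0$,
\[
\partial_t\Delta_D^{(m-1)/2}\varphi=m!\,p\quad(m\text{ odd}),\qquad
\partial_t\Delta_D^{m/2}\varphi=m!\,\Big((m+1)p_1+\frac m2Hp\Big)\quad(m\text{ even}).
\]
\end{Lemma}

\begin{proof}
The cases $m=0$ and $m=1$ are clear. For $m\ge2$,
\[
\Delta_D\varphi=m(m-1)p\,t^{m-2}+m\big((m+1)p_1+Hp\big)t^{m-1}+O(t^m),
\]
and both formulas follow by induction.
\end{proof}

\begin{Lemma}\label{tec2}
For $G\in\mathcal G$ we have $\|\nabla\Delta^{-1}\dv G\|_{\mathcal G}\le C\|G\|_{\mathcal G}$. Moreover $\Delta^{-1}$ is bounded from $L^\infty(B)$ to $C^{1,\alpha}(\overline B)$.
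\end{Lemma}

\begin{proof}
The second statement is classical \cite[Theorem 8.34]{GT}. For the first, extend $G$ with compact support, and let $v$ be the Newtonian potential of $\dv G$. Fix $y$ with $|y|=\rho$, and split $G$ with a cutoff supported in $B_{\rho/2}(y)$ and equal to $1$ on $B_{\rho/4}(y)$.

The local part is controlled by the rescaled Schauder estimate. On $B_{\rho/8}(y)$, the other part contributes to $|\nabla v|$ at most
\[
C\|G\|_{\mathcal G}\int_{|z-y|>\rho/4}|z-y|^{-n}|z|^{-1/4}\,dz\le C\|G\|_{\mathcal G}\,\rho^{-1/4}.
\]
In the same way it contributes at most $C\|G\|_{\mathcal G}\,\rho^{-5/4}$ to $|D^2v|$. So $\nabla v\in\mathcal G$. It remains to subtract the harmonic function with the same $C^{1,\alpha}$ boundary values.
\end{proof}

\subsection{Expansion of the Neumann eigenvalue}

\begin{Lemma}\label{tec3}
If $M$ is positive definite, then $\lambda_1(D_\eps)>n-1$ for small $\eps>0$.
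\end{Lemma}

\begin{proof}
The first positive Neumann eigenvalue of the hemisphere is $d$. Its eigenfunctions are $Y_\xi=\xi\cdot x'$, with $\xi\in\R^d$. The boundary of $D_\eps$ moves with outward normal velocity $-\psi$. By Hadamard's formula for a multiple eigenvalue (see \cite{He}), the derivatives at $\eps=0$ of the $d$ branches are the eigenvalues, relative to $\|Y_\xi\|_{L^2}^2$, of the quadratic form
\[
-\int_{S^{d-1}}\psi\,\big(|\nabla Y_\xi|^2-d\,Y_\xi^2\big)=\int_{S^{d-1}}\psi\,\big((d+1)(\xi\cdot\omega)^2-|\xi|^2\big).
\]
Since
\[
(\Delta_{S^{d-1}}+d-1)\big(|\xi|^2-(d-1)(\xi\cdot\omega)^2\big)=(d-1)\big((d+1)(\xi\cdot\omega)^2-|\xi|^2\big),
\]
this form equals $\xi\cdot M\xi/(d-1)$, which is positive definite.
\end{proof}

\end{document}
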